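\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\zn}{\mathbb Z}
\newcommand{\f}{\mathfrak}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The rank of orthogonal harmonic families]
{The rank of orthogonal harmonic families on the Grassmannians and other symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

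\begin{abstract}
We ask how many independent functions an orthogonal harmonic family on an irreducible Riemannian symmetric space $M$ can contain. We construct families with an explicit number $\nu(M)$ of them, globally defined when $M$ is of non-compact type. No family has more, except possibly on two series of Grassmannians, two exceptional spaces and their duals. On those we prove that $\nu(M)$ is the maximum among algebraic families.
\end{abstract}

\maketitle

\section{Introduction}

Complex valued harmonic morphisms are a source of minimal submanifolds, since by a theorem of Baird and Eells \cite{BE} their regular fibres are minimal of codimension two. The equations defining them are over-determined, and many manifolds carry no non-constant solution. The standard reference for the subject is \cite{BW}.

Gudmundsson and Svensson \cite{GS1} conjectured that every irreducible Riemannian symmetric space of dimension at least two has local solutions, and global ones if it is of non-compact type. They proved this for most real and quaternionic Grassmannians and their duals by constructing \emph{orthogonal harmonic families}. For $p\le q$ their families have
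$$p\lfloor (q-p)/2\rfloor\quad\text{and}\quad 2p(q-p)$$
independent members, respectively. We call the number of independent members the \emph{rank} of the family. The conjecture was established in \cite{GS4} for all spaces but $G_2/\mathbf{SO}(4)$ and its dual, and Burstall \cite{Bu} completed the proof. Gudmundsson and Munn \cite{GM} have since extended the existence result to isotropy irreducible spaces. Further families can be found in \cite{Gu,Sv} for spaces of rank one, in \cite{GS2} for Lie groups and their duals, and in \cite{GG} for Grassmannians.

A family of rank $k$ yields a harmonic morphism for each holomorphic function of $k$ variables. With existence settled, it is natural to ask for the largest possible $k$. Let $M$ be an irreducible Riemannian symmetric space of dimension $m\ge 2$, and let $\f g$ be the Lie algebra of the isometry group of $M$, or of its dual if $M$ is compact. Put
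$$
\nu(M)=\begin{cases}
m/2 & \text{if $M$ is Hermitian},\\
\lceil pq/2\rceil-\lceil p/4\rceil & \text{if }\f g=\f{so}(p,q),\ 5\le p\le q,\\
2pq-\lfloor p/2\rfloor-1 & \text{if }\f g=\f{sp}(p,q),\ 2\le p\le q,\\
33 & \text{if }\f g=\f e_{7(7)},\\
61 & \text{if }\f g=\f e_{8(8)},\\
\lfloor (m-1)/2\rfloor & \text{otherwise}.
\end{cases}
$$
We refer to the four middle lines as the \emph{deficient} cases. The two formulae for Grassmannians also give the correct value in the non-Hermitian cases with smaller $p$.

\begin{theorem}\label{th:A}
If $M$ is of non-compact type, there is a submersion $\Phi:M\to\cn^{\nu(M)}$, defined on all of $M$, whose components form an orthogonal harmonic family. If $M$ is of compact type, such a submersion exists near every point. These families are algebraic in the sense of Definition \ref{def:alg}.
\end{theorem}

\begin{theorem}\label{th:B}
Let $\Omega$ be an orthogonal harmonic family of rank $k$ on an open subset of $M$.
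\begin{enumerate}
\item[i.] If $M$ is not Hermitian, then $k\le\lfloor (m-1)/2\rfloor$. Hence, outside the deficient cases, $\nu(M)$ is the largest rank of any family, local or global.
\item[ii.] If $\Omega$ is algebraic, then $k\le\nu(M)$ for every $M$.
\end{enumerate}
\end{theorem}

For example, on the dual of the quaternionic Grassmannian with $p=q$, where the method of \cite{GS1} does not apply, we reach rank $2p^2-\lfloor p/2\rfloor-1$ in dimension $4p^2$. On $G_2/\mathbf{SO}(4)$, the last case of the conjecture, the largest rank is exactly $3$.

We do not know whether the word ``algebraic'' can be removed from part ii. For arbitrary families in the deficient cases we prove only that the largest rank lies between $\nu(M)$ and $\lfloor(m-1)/2\rfloor$. The difference is $\lceil p/4\rceil-1$, $\lfloor p/2\rfloor$, $1$ and $2$, respectively.

Our construction builds on three known ideas. The use of the Iwasawa group, and of isotropic subspaces of its abelian quotient, comes from \cite{GS4}. Pulling back functions from a totally geodesic subspace attached to a simple root is the method of \cite{Bu}. Isotropic subspaces defined by the positive eigenvalues of a grading element are familiar from twistor theory \cite{BR}. For the structure theory and classification of real semisimple Lie algebras we follow \cite{He,Kn}.

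\section{Harmonic Morphisms}

For a Riemannian manifold $M$ we extend the metric $\ip{}{}$ complex bilinearly to $T^\cn M$, and orthogonality always refers to this extension. Let $\tau$ be the Laplacian and $\kappa(\phi,\psi)=\ip{\grad\phi}{\grad\psi}$. By the theorem of Fuglede and Ishihara, $\phi:M\to\cn$ is a harmonic morphism precisely when $\tau(\phi)=\kappa(\phi,\phi)=0$, see \cite{BW}.

\begin{definition}
A set $\Omega$ of complex valued functions is an \emph{orthogonal harmonic family} if $\tau(\phi)=\kappa(\phi,\psi)=0$ for all $\phi,\psi\in\Omega$. Its \emph{rank} is the largest complex dimension of the spaces
$$\cH_x=\operatorname{span}_\cn\{\grad\phi(x)\ |\ \phi\in\Omega\}.$$
\end{definition}

By the chain rule, holomorphic functions of members of $\Omega$ again form such a family \cite[Theorem 2.6]{GS1}. Each $\cH_x$ is isotropic, so $\cH_x\cap\bar\cH_x=0$. Thus the rank is at most $m/2$, and $k$ members with independent gradients define a submersion to $\cn^k$.

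A symmetric space $G/K$ and its dual are, up to coverings, real forms of the affine variety $G^\cn/K^\cn$. So we may speak of algebraic functions and frames on either of them.

\begin{definition}\label{def:alg}
A family on an open subset of a symmetric space is \emph{algebraic} if, near some point where its rank is attained, the ratios of the Pl\"ucker coordinates of $\cH$ in an algebraic frame are algebraic functions.
\end{definition}

This restricts only the distribution $\cH$. It holds if the members are algebraic functions of the matrix entries, as in \cite{GS1}, and also if they are logarithms or products of complex powers of such functions.

\section{The Model Spaces}

Until Section \ref{sec:dual}, $M=G/K$ is of non-compact type. Let $\f g=\f k+\f p$ be the Cartan decomposition, with involution $\theta$ and Killing form $B$, and let $G=NAK$ be an Iwasawa decomposition. We identify $M$ with the group $S=NA$. Its Lie algebra $\f s=\f a+\f n$ carries the metric $\ip XY=B(X_{\f p},Y_{\f p})$. On $\f n$ this equals $-\frac12B(X,\theta Y)$, and $\f a$ and the root spaces $\f g_\alpha\subset\f n$ are mutually orthogonal.

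We regard the restricted roots $\Sigma$ as vectors in $\f a$. Let $\Sigma^+$ and $\Pi$ be the positive and the simple roots, $m_\alpha=\dim\f g_\alpha$ and $2\rho=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. Elements of $\f s^\cn$ act as left-invariant vector fields, and for an orthonormal basis $\{Y_i\}$ of $\f s$ we have $\tau=\sum Y_i^2-2\rho$.

Write points of $S$ as $xa$ with $x\in N$, $a\in A$, and put $a^\lambda=e^{\ip\lambda{\log a}}$. A vector $X\in\f g_\alpha$ acts as $a^\alpha$ times the corresponding left-invariant field on $N$. Hence, for a function $g$ on $N$,
\begin{equation}\label{eq:lap}
\tau(a^\lambda g)=(|\lambda|^2-2\ip\rho\lambda)\,a^\lambda g+\sum_{\alpha\in\Sigma^+}a^{\lambda+2\alpha}D_\alpha g,
\end{equation}
where $D_\alpha$ is the sum of the squares of the fields on $N$ given by an orthonormal basis of $\f g_\alpha$.

\begin{definition}
Let $\f v$ be a complex subalgebra of $\f s^\cn$ such that $\f h=\f v^\perp$ is contained in $\f v$. Choose a basis $Z_1,\dots,Z_k$ of $\f h$ with $\ip{Z_i}{\bar Z_j}=\delta_{ij}$. We call $\f v$ \emph{admissible} if the vector
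$$\Theta=2\rho-\sum_j[Z_j,\bar Z_j],$$
which does not depend on the basis, lies in $\f v$.
\end{definition}

With $\f w=\f v\cap\f s$ we have $\f v=\f h\oplus\f w^\cn$ and $\f s^\cn=\f h\oplus\bar{\f h}\oplus\f w^\cn$, so $\dim\f w=m-2k$. If $\{W_i\}$ is an orthonormal basis of $\f w$, then
$$\tau=2\sum\bar Z_jZ_j+\sum W_i^2-\Theta.$$
By the holomorphic Frobenius theorem, $\f v$ annihilates $k$ independent functions near each point. Therefore \emph{$\f v$ is admissible if and only if all local functions annihilated by $\f v$ are harmonic}.

\begin{lemma}\label{le:normal}
Let $\f v$ be admissible. There is a unique $n\in N^\cn$ with $\Ad(n)2\rho=\Theta$, and
$$\f v=\Ad(n)(\f a'\oplus\f n'),\qquad \rho\in\f a'\subset\f a^\cn,\qquad\f n'=\bigoplus_{\alpha\in\Sigma^+}\f n'\cap\f g_\alpha^\cn.$$
The orthogonal complement of $\f a'$ in $\f a^\cn$ is $\f h\cap\f a^\cn$, and it contains no non-zero real vector.
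\end{lemma}

\begin{proof}
Since $\rho$ is regular, $n\mapsto\Ad(n)2\rho$ is a bijection from $N^\cn$ to $2\rho+\f n^\cn$. The subalgebra $\Ad(n)^{-1}\f v$ contains $\rho$, so it is the sum of its intersections $\f a'$ and $\f n'$ with $\f a^\cn$ and $\f n^\cn$. The space $\f a'$ is the projection of $\f v$ to $\f a^\cn$, so its complement is the isotropic space $\f h\cap\f a^\cn$. In particular, distinct roots have distinct restrictions to $\f a'$. As $\f n'$ is $\ad\f a'$-invariant, it splits as claimed.
\end{proof}

Put $N'=\exp\f n'$. A Malcev basis identifies $N^\cn/N'$ polynomially with a complex vector space.

\begin{proposition}\label{pr:global}
If $\f v$ is admissible of codimension $k$, then
$$\Phi:S\to N^\cn/N'\times\f a^\cn/\f a'\cong\cn^k,\qquad \Phi(xa)=(x\,ana^{-1}N',\ \log a+\f a'),$$
is a submersion whose components form an algebraic orthogonal harmonic family.
\end{proposition}

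\begin{proof}
Let $S^\cn=N^\cn\rtimes\f a^\cn$ and $V'=N'\exp\f a'$. Since $\f a^\cn$ normalizes $N'$, the target of $\Phi$ is $S^\cn/V'$, and $\Phi$ is the restriction to $S$ of $s\mapsto snV'$. The fibres of this holomorphic submersion are tangent to the left translates of $\f v$. So the components of $\Phi$ are harmonic, and their gradients span the left-invariant isotropic distribution $\f h$.
\end{proof}

In particular, for each right $N'$-invariant polynomial $f$ on $N^\cn$, the function
\begin{equation}\label{eq:fun}
xa\mapsto f(x\,ana^{-1})
\end{equation}
is annihilated by $\f v$. These functions are harmonic and mutually orthogonal.

\section{The Construction}

For a proper subset $F$ of $\Pi$ let $\f a_F=F^\perp\subset\f a$. The centralizer of $\f a_F$ in $\f g$ splits as $\f k_F\oplus\f p_F\oplus\f a_F$, where $\f k_F\subset\f k$ and $\f p_F\subset\f p$ is orthogonal to $\f a_F$. The space $\f p_F$ is tangent to a totally geodesic symmetric subspace $M_F$, the \emph{boundary component}, with Iwasawa algebra $\f s_F=\f s\cap(\f k_F+\f p_F)$. We have the orthogonal decomposition
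$$\f s=\f s_F\oplus\f a_F\oplus\f n_F,\qquad\f n_F=\bigoplus_{\lambda\ne0}\f n_\lambda,$$
where the $\f n_\lambda$ are the weight spaces of $\f a_F$ in $\f n$. The centralizer of $\f a_F$ normalizes $\f n_F$. Moreover $\rho=\rho_1+\rho_2$, where $\rho_1$ is the corresponding vector for $M_F$ and $0\neq\rho_2\in\f a_F$. We define
$$e(F)=\#\{\lambda\neq0\ |\ \dim\f n_\lambda\text{ is odd}\}.$$

\begin{lemma}\label{le:count}
If the span of $F$ has an orthogonal basis of roots, then $e(F)$ is the number of positive roots of odd multiplicity orthogonal to $F$.
\end{lemma}

\begin{proof}
The reflections in the basis generate a $2$-group, which permutes the roots occurring in $\f n_\lambda$ and preserves multiplicities. The only root it can fix is $\lambda$ itself. All other orbits have even size.
\end{proof}

\begin{theorem}\label{th:constr}
If $M_F$ is Hermitian or a point, then $\f s^\cn$ has an admissible subalgebra of codimension $\lfloor(m-1-e(F))/2\rfloor$.
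\end{theorem}

\begin{proof}
Let $\f p_F^\cn=\f p^+\oplus\f p^-$ be the splitting given by the complex structure and put
$$\f v_F=\f s_F^\cn\cap(\f k_F^\cn+\f p^+).$$
This is a subalgebra and a maximal isotropic subspace of $\f s_F^\cn$. The functions on $M_F$ which it annihilates are holomorphic for an invariant K\"ahler structure, hence harmonic. So $\f v_F$ is admissible for $M_F$. Denote its vector $\Theta$ by $\Theta_F$.

Since $\f p^+$ is an ideal of $\f k_F^\cn+\f p^+$, the projection of $\f v_F$ to $\f k_F^\cn$ is a solvable subalgebra. It lies in a Borel subalgebra $\f b$ of $\f k_F^\cn$, and $\f t=\f b\cap\f k_F$ is maximal abelian in $\f k_F$. The central element of $\f k_F$ defining the complex structure belongs to $\f t$ and has no kernel on $\f p_F$. Thus $\f t+\f a_F$ is a Cartan subalgebra of $\f g$.

Choose $Y\in i\f t$ such that $\ad Y$ has non-negative eigenvalues on $\f b+\f p^+$, and such that its kernel on $\f n_F^\cn$ is the space of $\f t$-fixed vectors. To do so, take a generic $Y$ dominant for $\f b$ and add a large multiple of the central element. Split
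$$\f n_F^\cn=\f n^+\oplus\f n^0\oplus\f n^-$$
according to the sign of the eigenvalues of $\ad Y$. As $\f t$ acts skew-symmetrically on $\f n_F$, we have $\overline{\f n^+}=\f n^-$, and the orthogonal complement of $\f n^+$ in $\f n_F^\cn$ is $\f n^++\f n^0$. Each $\f n^0\cap\f n_\lambda^\cn$ is zero or a root space of $\f t+\f a_F$, so it has dimension at most one. This dimension is congruent to $\dim\f n_\lambda$ modulo $2$. Hence $\dim\f n^0=e(F)$.

Let $d=\dim\f a_F$. Choose an isotropic subspace $\f c\subset\f a_F^\cn$ of dimension $\lfloor(d-1)/2\rfloor$ orthogonal to $\rho_2$, and put
$$\f h=\f v_F\oplus\f c\oplus\f n^+,\qquad
\f v=\f h^\perp=\f v_F\oplus(\f c^\perp\cap\f a_F^\cn)\oplus\f n^0\oplus\f n^+.$$
Then $\f h\subset\f v$. Also $\f v$ is a subalgebra, because $\f a_F$ commutes with $Y$ and with $\f v_F$, and $\f v_F\subset\f b+\f p^+$ preserves $\f n^0+\f n^+$. For a unitary basis $\{Z_j\}$ of $\f n^+$ consisting of eigenvectors of $\ad Y$ we have $[Z_j,\bar Z_j]\in\f n^0$. Therefore
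$$\Theta=\Theta_F+2\rho_2-\sum[Z_j,\bar Z_j]\in\f v.$$
Finally, $\dim\f h=\frac12(m-d-e(F))+\lfloor\frac{d-1}2\rfloor=\lfloor\frac{m-1-e(F)}2\rfloor$.
\end{proof}

\begin{example}
On $\mathbf{SL}_3(\rn)/\mathbf{SO}(3)$, with $x$ upper unitriangular and $a=\operatorname{diag}(a_1,a_2,a_3)$, the first simple root leads to the family
$$z=x_{12}+ia_1/a_2,\qquad w=x_{13}-z\,x_{23}.$$
\end{example}

\section{The non-compact cases}\label{sec:cases}

We now prove Theorem \ref{th:A} for spaces of non-compact type. By Proposition \ref{pr:global} it suffices to find an admissible subalgebra of codimension $\nu(M)$. If $M$ is Hermitian, we take $\f s^\cn\cap(\f k^\cn+\f p^+)$, as in the last proof. Otherwise we apply Theorem \ref{th:constr}, computing $e(F)$ by Lemma \ref{le:count} where it applies. Note that the codimension is $\lfloor(m-1)/2\rfloor$ if $e(F)=0$, or if $e(F)=1$ and $m$ is even. Note also that $M_F$ is a product of hyperbolic planes if $F$ consists of mutually orthogonal roots of multiplicity one.

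\subsection*{The real Grassmannians}
Let $\f g=\f{so}(p,q)$ with $3\le p\le q$, so $m=pq$. The positive roots are $\eps_i\pm\eps_j$ for $i<j\le p$, of multiplicity $1$, and $\eps_i$, of multiplicity $q-p$. Put $s=\lfloor p/2\rfloor-1$, and let $F$ consist of $\eps_1-\eps_2,\dots,\eps_{2s-1}-\eps_{2s}$ and the last two simple roots. Then $M_F$ is the product of $s$ hyperbolic planes and the Hermitian space of $\f{so}(2,q-p+2)$.

The positive roots orthogonal to $F$ are $\eps_{2i-1}+\eps_{2i}$ for $i\le s$, together with $\eps_{p-2}$ if $p$ is odd and $q>p$. So $e(F)$ equals
\begin{equation}\label{eq:epq}
e_{pq}=\begin{cases}s+1&\text{if $p$ is odd and $q$ is even},\\ s&\text{otherwise}.\end{cases}
\end{equation}
In each case $\lfloor(pq-1-e_{pq})/2\rfloor=\lceil pq/2\rceil-\lceil p/4\rceil$. For $p=3,4$ this is $\lfloor(m-1)/2\rfloor$.

\subsection*{The quaternionic Grassmannians}
Let $\f g=\f{sp}(p,q)$ with $1\le p\le q$, so $m=4pq$. The only positive roots of odd multiplicity are $2\eps_1,\dots,2\eps_p$, of multiplicity $3$. With $F=\emptyset$ we get $e(F)=p$ and codimension $2pq-\lfloor p/2\rfloor-1$.

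\subsection*{The remaining spaces}
These fall into five groups.

(a) If $\f g$ is complex, $\f{sl}_n(\mathbb H)$ or $\f e_{6(-26)}$, all multiplicities are even and $e(\emptyset)=0$.

(b) If $\f g=\f{so}(1,q)$ or $\f f_{4(-20)}$, then $e(\emptyset)$ is $0$ for odd $m$ and $1$ for even $m$.

(c) If $\f g=\f{sl}_n(\rn)$ with $n\ge3$, take $F=\{\eps_1-\eps_2,\eps_3-\eps_4,\dots\}$ with $\lfloor n/2\rfloor$ elements. Then $e(F)=0$.

(d) If $\f g=\f g_{2(2)},\f f_{4(4)},\f e_{6(2)},\f e_{7(-5)}$ or $\f e_{8(-24)}$, let $F$ be the set of simple roots orthogonal to the highest root. Then $M_F$ is the Hermitian space of $\f{sl}_2(\rn)$, $\f{sp}(3,\rn)$, $\f{su}(3,3)$, $\f{so}^*(12)$ or $\f e_{7(-25)}$, respectively. Here $\dim\f a_F=1$, and $\f n_F$ is a Heisenberg algebra with two weight spaces, one of them its one-dimensional centre. So $e(F)=1$, and $m$ is even.

(e) For $\f e_{6(6)}\subset\f e_{7(7)}\subset\f e_{8(8)}$ we use Bourbaki's coordinates. For $\f e_{8(8)}$ and $\f e_{7(7)}$ take
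$$F=\{\eps_1+\eps_2,\ \eps_2-\eps_1,\ \eps_4-\eps_3,\ \eps_6-\eps_5\},$$
and for $\f e_{6(6)}$ omit the last root. The positive roots of $E_8$ orthogonal to $F$ are $\eps_3+\eps_4$, $\eps_5+\eps_6$ and $\eps_8\pm\eps_7$. In $E_7$ the root $\eps_8+\eps_7$ is missing, and in $E_6$ only $\eps_3+\eps_4$ occurs. Thus $e(F)=4,3,1$ in dimensions $m=128,70,42$, giving codimensions $61,33,20$.

\smallskip
This exhausts the non-Hermitian simple Lie algebras of non-compact type.

\section{The general upper bound}

The next result proves Theorem \ref{th:B}.i for spaces of non-compact type. The curvature identity in its proof is the known equality of the scalar and $*$-scalar curvatures of a balanced Hermitian metric, compare \cite{Ga}. We derive it for completeness.

\begin{proposition}\label{pr:half}
If an open subset of $M$ carries an orthogonal harmonic family of rank $m/2$, then $M$ is Hermitian.
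\end{proposition}

\begin{proof}
Where the rank is attained, $T^\cn M=\cH\oplus\bar\cH$. Let $\{Z_i\}$ be a local unitary frame of $\cH$. The expression
$$C(X,Z,Z')=\ip{\nabla_XZ}{Z'},\qquad Z,Z'\in\cH,$$
is a tensor, skew in $Z,Z'$. For $\phi$ in the family, $C(X,\grad\phi,Z')=\Hess\phi(X,Z')$. So on $\cH^3$ the tensor $C$ is also symmetric in its first and third arguments, and it vanishes there. This gives $\nabla_\cH\cH\subset\cH$ and $\nabla_{\bar\cH}\bar\cH\subset\bar\cH$. Harmonicity gives
\begin{equation}\label{eq:trace}
\sum_iC(\bar Z_i,Z,Z_i)=0\quad\text{for all }Z\in\cH.
\end{equation}

Let $D$ be the metric connection obtained by projecting $\nabla$ to $\cH$ and $\bar\cH$. For $X,Y\in\bar\cH$ we have $[X,Y]=D_XY-D_YX$, and hence the Codazzi equation
$$\ip{R(X,Y)Z}{Z'}=(D_XC)(Y,Z,Z')-(D_YC)(X,Z,Z').$$
Contraction commutes with $D$, so \eqref{eq:trace} yields $\sum_{i,j}\ip{R(\bar Z_i,\bar Z_j)Z_i}{Z_j}=0$.

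We may assume that this holds at the base point $o$, where the tangent space is $\f p$ and $R(X,Y)=-\ad[X,Y]$. There it reads $\sum B([\bar Z_i,\bar Z_j],[Z_i,Z_j])=0$. As $B$ is definite on $\f k$, we get $[\cH_o,\cH_o]=0$, and so $B([\f k,\cH_o],\cH_o)=0$. The maximal isotropic space $\cH_o$ is therefore $\f k$-invariant, and it defines an invariant orthogonal complex structure on $M$.
\end{proof}

\section{Algebraic families}

This section contains the proof of Theorem \ref{th:B}.ii for spaces of non-compact type. We first degenerate an algebraic family to a left-invariant one, much as one passes from an ideal to a Borel-fixed initial ideal. Let $T$ be a maximal torus of the centralizer of $\f a$ in $K$. It acts on $\f s$ by isometric automorphisms.

\begin{proposition}\label{pr:degen}
If an open subset of $M$ carries an algebraic orthogonal harmonic family of rank $k$, then $\f s^\cn$ has a $T$-invariant admissible subalgebra of codimension $k$.
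\end{proposition}

\begin{proof}
On $S$ we use linear coordinates $x_i$ of $\log x$ and the functions $y_\alpha=a^\alpha$, $\alpha\in\Pi$. Fix a basis $Y_1,\dots,Y_m$ of $\f s$. The ratios of the Pl\"ucker coordinates of $\cV=\cH^\perp$ in this frame generate a finite extension $L$ of $\cn(x,y)$.

Give the variables positive real weights, linearly independent over $\mathbb Q$, such that each $y_\alpha$ has larger weight than each $x_i$. Let $\mathbb K$ be the field of formal series in the monomials $x^\mu y^{\mu'}$, with rational exponents, whose supports are well-ordered by weight. This field is algebraically closed \cite{ML}, so $L$ embeds in it over $\cn(x,y)$. Let $\mathcal O$ be its valuation ring and $\mathcal M$ the maximal ideal, so that $\mathcal O/\mathcal M=\cn$.

The derivations $x_i\partial/\partial x_i$ and $y_\alpha\partial/\partial y_\alpha$ act termwise on $\mathbb K$ and map $\mathcal O$ into $\mathcal M$. They agree with the given ones on $L$, since derivations extend uniquely to algebraic extensions. Elements of $\f a$ are constant combinations of the $y_\alpha\partial/\partial y_\alpha$. An element of $\f g_\beta$ has the form $a^\beta\sum Q_i(x)\partial/\partial x_i$ with polynomials $Q_i$, and $a^\beta Q_i/x_i\in\mathcal O$ by the choice of weights. Hence
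\begin{equation}\label{eq:small}
Y_b(\mathcal O)\subset\mathcal M\quad\text{for all }b.
\end{equation}

Divide by a Pl\"ucker coordinate of least valuation and renumber the basis. Then $\cV$ has, on a smaller open set, a frame
$$V_b=Y_b+\sum_{j\le k}u_{bj}Y_j,\quad b>k,\qquad u_{bj}\in L\cap\mathcal O.$$
The condition $\cV^\perp\subset\cV$ says that the inverse metric, written in the frame $Y_1,\dots,Y_k,V_{k+1},\dots,V_m$, has no terms $Y_i\otimes Y_j$. It can thus be written as $\sum(P_b\otimes V_b+V_b\otimes P_b)$, where the coefficients of the fields $P_b$ are polynomials in $u$. If $\cV$ annihilates $\phi$, then
$$\tau(\phi)=2\sum\Hess\phi(P_b,V_b)=-2\sum(\nabla_{P_b}V_b)(\phi).$$
So $\cV$ satisfies
$$\cV^\perp\subset\cV,\qquad[\cV,\cV]\subset\cV,\qquad\sum\nabla_{P_b}V_b\in\cV.$$
These are polynomial equations, with constant coefficients, in the $u_{bj}$ and their derivatives $Y_c(u_{bj})$. Reduce them modulo $\mathcal M$. By \eqref{eq:small} the derivatives disappear, so the residues of the $u_{bj}$ form a constant solution. This is a subalgebra $\f v\supset\f v^\perp$ such that all functions annihilated by it are harmonic, that is, an admissible subalgebra.

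The same equations, with constant $u$, show that the admissible subalgebras of codimension $k$ form a closed subvariety of the Grassmannian of $\f s^\cn$. It is invariant under $T$, hence under $T^\cn$. Borel's fixed point theorem now provides a $T$-invariant one.
\end{proof}

By Proposition \ref{pr:half}, the proof of Theorem \ref{th:B}.ii is reduced to the following statement.

\begin{proposition}\label{pr:inv}
In the deficient cases, every $T$-invariant admissible subalgebra $\f v$ has codimension $k\le\nu(M)$.
\end{proposition}

\begin{proof}
We use $n,\f a',\f n'$ from Lemma \ref{le:normal}. For $\alpha\in\Sigma^+$ the reflection $s_\alpha$ pairs off the positive roots which it keeps positive, so
\begin{equation}\label{eq:rho}
2\ip\rho\alpha=\sum_{\beta>0,\ s_\alpha\beta<0}m_\beta\ip\beta\alpha .
\end{equation}
Every term is positive, and $\beta=\alpha$ occurs. Hence $2\ip\rho\alpha=|\alpha|^2$ is possible only if $\alpha$ is simple and $m_\alpha=1$.

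\smallskip
\emph{Step 1: the simple roots in $n$.}
Let $I$ be the set of $\alpha\in\Pi$ for which the $\f g_\alpha^\cn$-component of $\log n$ is not in $\f n'$. For $\alpha\in I$ choose a linear form $\ell_\alpha$ on $\f n^\cn$ which vanishes on $\f n'$ and on the other root spaces, with $\ell_\alpha(\log n)=1$. Then $\ell_\alpha\circ\log$ is a homomorphism, and \eqref{eq:fun} gives the function $\phi_\alpha=\ell_\alpha(\log x)+a^\alpha$. For distinct $\alpha,\beta\in I$ we obtain
$$0=\tau(\phi_\alpha)=(|\alpha|^2-2\ip\rho\alpha)a^\alpha,\qquad 0=\kappa(\phi_\alpha,\phi_\beta)=\ip\alpha\beta a^{\alpha+\beta}.$$
So the roots in $I$ have multiplicity one and are mutually orthogonal.

\smallskip
\emph{Step 2: additional symmetries.}
Put $\Lambda=\zn I+2\zn\Sigma$. A homomorphism $\chi:\zn\Sigma/\Lambda\to\{\pm1\}$ defines an isometric automorphism $\sigma$ of $\f s$, equal to the identity on $\f a$ and to $\chi(\alpha)$ on $\f g_\alpha$. We claim that $\sigma\f v=\f v$.

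The subalgebra $\sigma\f v=\Ad(\sigma(n))(\f a'+\f n')$ is admissible, and it suffices to show that $\sigma(n)N'=nN'$. Suppose not, and write $\sigma(n)N'=n\exp(\xi)N'$, choosing $\xi$ so that the least height $h$ of a root occurring in it is as large as possible. Then some component $\xi_\alpha$ of height $h$ is not in $\f n'$. By the definition of $I$, the components of height one of $\log\sigma(n)$ and $\log n$ agree modulo $\f n'$. Hence $h\ge2$.

Choose a right $N'$-invariant polynomial $f$ with $\xi_\alpha f\ne0$. Applying \eqref{eq:fun} to both subalgebras, we see that
$$f(x\,an\exp(\xi)a^{-1})-f(x\,ana^{-1})=\sum_\lambda a^\lambda g_\lambda(x)$$
is harmonic. The sum is finite, only $\lambda$ of height at least $h$ occur, and $g_\alpha=\xi_\alpha f$. By \eqref{eq:lap}, the coefficient of $a^\alpha$ in its Laplacian is $(|\alpha|^2-2\ip\rho\alpha)\,\xi_\alpha f$. So $\alpha$ is simple, contradicting $h\ge2$.

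\smallskip
\emph{Step 3: the form of $n$.}
Let $\mathcal G$ be the compact group generated by $T$ and the automorphisms $\sigma$. It preserves $\f v$, so it fixes $\Theta$ and $n$ and preserves $\f n'$. The $T$-fixed part of $\f g_\gamma$ has dimension at most one, and this dimension has the parity of $m_\gamma$. So the $\mathcal G$-fixed part of $\f n$ is spanned by unit vectors $E_\gamma\in\f g_\gamma$, one for each root in
$$\Gamma=\{\gamma\in\Sigma^+\cap\Lambda\ |\ m_\gamma\text{ is odd}\}.$$

The roots in $\Gamma$ are mutually orthogonal, for the following reasons.
\begin{itemize}
\item For $\f{sp}(p,q)$ they are among the $2\eps_i$.
\item For the types $D_p,E_7,E_8$, with roots of squared length $2$, all inner products on $\Lambda$ are even by Step 1.
\item For type $B_p$, the set $I$ consists of roots $\eps_i-\eps_{i+1}$ and possibly $\eps_p$, with disjoint sets of indices. Reducing modulo $2\zn^p$ shows that $\Gamma$ consists of $I$ and the roots $\eps_i+\eps_{i+1}$ with $\eps_i-\eps_{i+1}\in I$.
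\end{itemize}
It follows that the $E_\gamma$ commute, since their brackets are $\mathcal G$-fixed. We also see that every root in $\Gamma$, except possibly $\eps_p$ in type $B_p$, is \emph{long}, meaning of maximal length.

Put $\Gamma_1=\{\gamma\in\Gamma\ |\ E_\gamma\notin\f n'\}$, so that $I\subset\Gamma_1$. Multiplying $n$ on the right by an element of $N'$ does not change $\Ad(n)(\f a'+\f n')$, so we may now take $n=\exp\sum_{\gamma\in\Gamma_1}c_\gamma E_\gamma$. The $\mathcal G$-fixed part of $\f v$ is spanned by the $E_\delta$ with $\delta\in\Gamma\setminus\Gamma_1$ and the vectors
$$\Ad(n)H=H-\sum_{\gamma\in\Gamma_1}c_\gamma\ip\gamma HE_\gamma,\qquad H\in\f a'.$$
For $\gamma\in\Gamma_1$, the vector $Z_\gamma=E_\gamma+c_\gamma\gamma$ is orthogonal to these. Being $\mathcal G$-fixed, it is orthogonal to all of $\f v$. Thus $Z_\gamma\in\f h$, and isotropy gives $c_\gamma=\pm i/|\gamma|$.

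\smallskip
\emph{Step 4: a long root $\gamma\in\Gamma_1$ has multiplicity one and is not a sum of two long positive roots.}
Let $\f u$ be the sum of the $\f g_\beta$ such that $\beta$ and $\gamma-\beta$ are both in $\Sigma^+$. As $\gamma$ is long, each such $\beta$ satisfies $2\ip\beta\gamma=|\gamma|^2$, and these are exactly the roots other than $\gamma$ which occur in \eqref{eq:rho} for $\alpha=\gamma$. Hence
$$2\ip\rho\gamma=|\gamma|^2\bigl(m_\gamma+\tfrac12\dim\f u\bigr).$$
Define a skew endomorphism $J$ of $\f s$ by $|\gamma|\ip{JX}Y=\ip{[X,Y]}{E_\gamma}$. For $X\in\f g_\beta\subset\f u$ we have $|\gamma|JX=[E_\gamma,\theta X]\in\f g_{\gamma-\beta}$. Since $[E_\gamma,X]=0$ and $[E_\gamma,\theta E_\gamma]=-2\gamma$, this gives $J^2X=-X$. So $J$ is a complex structure on $\f u\oplus\rn\gamma\oplus\rn E_\gamma$, and it vanishes on the orthogonal complement.

Admissibility gives $\ip\Theta{Z_\gamma}=0$, that is, $2c_\gamma\ip\rho\gamma=|\gamma|\sum_j\ip{JZ_j}{\bar Z_j}$ for a unitary basis $\{Z_j\}$ of $\f h$. Therefore
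$$\Bigl|\sum_j\ip{iJZ_j}{\bar Z_j}\Bigr|=m_\gamma+\tfrac12\dim\f u.$$
The non-zero eigenvalues of the Hermitian operator $iJ$ are $\pm1$, each of multiplicity $1+\frac12\dim\f u$. So the left-hand side is at most $1+\frac12\dim\f u$, with equality only if $\f h$ contains one of these two eigenspaces. We conclude that $m_\gamma=1$ and that $\f h$ does contain one of them.

Suppose that $\gamma=\beta+\beta'$ with $\beta,\beta'$ long and positive. Then $|\beta-\beta'|^2=3|\gamma|^2$, so $\beta-\beta'$ is neither zero nor a root. For a unit vector $X\in\f g_\beta$ and a suitable sign, $Z=X\pm iJX$ lies in $\f h\subset\f v$. If $H\in\f a'$, then $[\Ad(n)H,Z]$ lies in $\f v$ and is orthogonal to $Z$. The terms $\ip{[E_\delta,Z]}Z$ vanish because $\beta-\beta'$ is not a root. Hence
$$0=\ip{[\Ad(n)H,Z]}Z=\ip{\beta-\beta'}H\quad\text{for all }H\in\f a'.$$
This contradicts the last statement of Lemma \ref{le:normal}.

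\smallskip
\emph{Step 5: a lower bound for $\dim\f w$.}
By Step 4, $\Gamma_1$ is empty for $\f{sp}(p,q)$, and it consists of simple roots for the types $D_p,E_7,E_8$. For type $B_p$ it can also contain $\eps_{p-1}+\eps_p$, but by Step 3 only together with $\eps_{p-1}-\eps_p$. In all cases $\Gamma_1$ is an orthogonal basis for the span of a proper subset $F$ of $\Pi$.

Now $\ad\f a_F$ commutes with $\Ad(n)$ and preserves $\f a'+\f n'$, so it preserves $\f v$. Being symmetric, it also preserves $\f h$ and $\f w$. Thus
$$\dim(\f w\cap\f n_\lambda)=\dim\f n_\lambda-2\dim(\f h\cap\f n_\lambda^\cn),$$
which is positive whenever $\dim\f n_\lambda$ is odd. Further, $\f h\cap\f a^\cn$ is orthogonal to each $Z_\gamma$, so $\Gamma_1\subset\f a'$. As $\rho\in\f a'$, we get $\rho_2\in\f a'$, and then $\rho_2=\Ad(n)\rho_2\in\f w$. Altogether,
\begin{equation}\label{eq:defect}
m-2k=\dim\f w\ge1+e(F).
\end{equation}

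\smallskip
\emph{Step 6: counting.}
We use Lemma \ref{le:count} to show that $e(F)$ is at least the value found in Section \ref{sec:cases}. For $\f{sp}(p,q)$ we have $F=\emptyset$ and $e(F)=p$.

For $E_r$, $r=7,8$, the set $F$ consists of pairwise non-adjacent nodes of the Dynkin diagram, so $|F|\le4$. The Weyl group contains $-1$, and hence also $-\prod_{\gamma\in F}s_\gamma$. This element fixes $F$ pointwise, so it is a product of reflections in roots orthogonal to $F$ \cite[1.12]{Hu}. It acts as $-1$ on $\f a_F$, so those roots span $\f a_F$. Hence $e(F)\ge r-4$.

For $\f{so}(p,q)$, the set $\Gamma_1$ consists of $t$ long roots and possibly either the root $\eps_p$ or the pair $\eps_{p-1}\pm\eps_p$. These blocks involve disjoint sets of indices. If $b$ indices do not occur at all, then $2t+b\ge p-2$. Each of the $t$ roots $\eps_i\pm\eps_j$ has a partner $\eps_i\mp\eps_j$ orthogonal to $F$. The unused indices give $b(b-1)$ more long positive roots orthogonal to $F$, and $b$ short ones of odd multiplicity if $q-p$ is odd. We compare with \eqref{eq:epq}.
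\begin{itemize}
\item If $b\ge2$, then $e(F)\ge t+b\ge p/2\ge e_{pq}$.
\item If $b=1$, then $t\ge s$. When $p$ is odd and $q$ is even, the short root contributes one more.
\item If $b=0$, then $t\ge s$, and $t\ge s+1$ when $p$ is odd.
\end{itemize}
So $e(F)\ge e_{pq}$. In every case \eqref{eq:defect} now gives $k\le\nu(M)$.
\end{proof}

\section{The compact cases}\label{sec:dual}

Let $U/K$ be the compact dual of $G/K$. A real analytic function $\phi$ near the base point of $G/K$ extends holomorphically to $G^\cn/K^\cn$ near that point, and then restricts to a function $\phi^*$ on an open subset of $U/K$. We use the duality principle of Gudmundsson and Svensson.

\begin{theorem}[{\cite[Theorem 7.1]{GS1}}]
The functions $\phi_1,\dots,\phi_k$ form an orthogonal harmonic family if and only if $\phi_1^*,\dots,\phi_k^*$ do.
\end{theorem}

\begin{proof}[Completion of the proofs of Theorems \ref{th:A} and \ref{th:B}]
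Both theorems have been proved for spaces of non-compact type, and for compact type they are local statements. Harmonic functions are real analytic, and an isometry moves any point to the base point. At the base point $d\phi^*(iX)=i\,d\phi(X)$ for $X\in\f p$, so duality preserves the linear independence of gradients. It also preserves the property of being algebraic, since the two distributions are restrictions of one holomorphic distribution on an open subset of $G^\cn/K^\cn$.

Dualizing the families of Section \ref{sec:cases} therefore gives Theorem \ref{th:A} for compact type. Conversely, given a family of rank $k$ on an open subset of $U/K$, we dualize $k$ members whose gradients are independent at a suitable point. Propositions \ref{pr:half}, \ref{pr:degen} and \ref{pr:inv} then give Theorem \ref{th:B}.
\end{proof}

\end{document}
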